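\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\sol}{\textsf{sol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Simpler Distance and Shortest-Path Oracles for\\
Fault-Tolerant Geometric Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Cho, Shin and Oh that a
sparse $f$-fault-tolerant Euclidean $t$-spanner has $(1+\eps)$-approximate
distance and shortest-path oracles of near-linear size under $f$ vertex failures.
The proof rests on one observation: a failed vertex on a path is cheap to bypass
unless the path enters or leaves it by a long edge. Only a few long edges are
needed around any query, so the failures that matter can be tabulated in advance.
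The result is a single deterministic data structure of size
$O_{t,f,\eps}(n\log n)$, built in $O_{t,f,\eps}(n\log^2 n)$ time. It returns a
distance in $O(f)$ time, and a path with $\sol$ vertices in $O(f\cdot\sol)$ time.
Each of these bounds matches or improves the original one.
\end{abstract}

\section{Introduction}
A route planner answers many queries on the same network and cannot afford to
search the whole network each time. It therefore uses a precomputed
\emph{distance oracle}, or a \emph{shortest-path oracle} if the route itself is
wanted. When junctions can be closed temporarily, a query consists of two vertices
$s,s'$ and a set $F$ of at most $f$ \emph{failed} vertices, and the answer must
refer to the damaged graph $G-F$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{l|l||c|c|c}
\hline
\multicolumn{2}{c||}{} & \textbf{Space} & \textbf{Construction} & \textbf{Query time}\\
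\hline
\textbf{Distance} & \cite[Theorem 4]{cso} & $h\,n\log n$ & $h\,n\log^2 n$ & $O(t^8f^4)$\\
 & Theorem~\ref{thm:dist} & $h\,n\log n$ & $h\,n\log^2 n$ & $O(f)$\\
\hline
\textbf{Path} & \cite[Theorem 5]{cso} & $h\,n\log^2 n\log\log n$ & $h\,n^2\log^2 n$
 & $O(f^4\log^2 n\log\log n+f\cdot\sol)$\\
 & Theorem~\ref{thm:path} & $h\,n\log n$ & $h\,n\log^2 n$ & $O(f\cdot\sol)$\\
\hline
\end{tabular}
\caption{\label{table:summary}\small Previous and new bounds for arbitrary query
vertices, with $h=2^{O(f\log(tf/\eps))}$. The returned path has $\sol$ vertices.}
\end{table}

\paragraph{Theoretical model.}
Let $G=(V,E)$ be a simple graph on $n\ge2$ points of $\mathbb R^d$, with $d$
constant, in which an edge $uv$ has its Euclidean length $|uv|$. We call $G$ an
\emph{$f$-fault-tolerant Euclidean $t$-spanner} if it has $m=f^{O(1)}n$ edges and
\begin{equation}\label{eq:spanner}
d_{G-F}(u,v)\le t|uv|\qquad\text{for all $F\subseteq V$ with $|F|\le f$ and all
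$u,v\in V\setminus F$,}
\end{equation}
where $d_{G-F}$ is the distance in $G-F$. Cho, Shin and Oh~\cite{cso} studied these
graphs as a model of road networks and obtained the oracles in
Table~\ref{table:summary}.

\paragraph{Our result.}
We reprove both of their theorems, with the bounds shown in the table.
The original proof looks for paths that stay away from the failures. It decomposes
a shortest path into safe, weakly safe and short pieces, recovers the pieces from
search trees, and joins them in a kernel graph built during the query. This handles
moderately far vertices. A reduction through auxiliary fault-tolerant spanners
handles the other pairs, and reporting a path also needs a modified version of the
connectivity oracle of Duan and Pettie~\cite{dp}.

We need none of these steps, because we let a stored path run \emph{through} failed
vertices as long as it does so on short edges. Such a path loses at most $2f$ short
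edges, and by~\eqref{eq:spanner} the gaps are cheap to close. A distance query is
then one table lookup, and a path query repeats the lookup for each gap.

\paragraph{Related work.}
Several of our ingredients are known. Crossing a small gap by~\eqref{eq:spanner},
refining such gaps recursively, and confining the preprocessing to balls all appear
in~\cite{cso}. Ignoring very long edges, contracting very short ones, and locating a
query in the tree of contracted components come from the oracle of Gudmundsson,
Levcopoulos, Narasimhan and Smid~\cite{glns} for spanners without failures; see also
Oh~\cite{oh}. Lemma~\ref{lem:rep} is a form of Buss's kernel for vertex
cover~\cite{buss}, and joining distant groups of points by a few redundant edges is
familiar from constructions of fault-tolerant spanners~\cite{lns}.

Other oracles for vertex failures do not give these bounds. For general graphs, the
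$(1+\eps)$-approximate oracle of Duan, Gu and Ren~\cite{dgr} takes more than
quadratic space, and that of Long~\cite{long} takes $\tilde O(f^2n^{1+1/k})$ space
but has stretch $O(k^6)$. The labels of Abraham, Chechik, Gavoille and
Peleg~\cite{acgp} are for unweighted graphs of bounded doubling dimension.

\section{Preliminaries}
We may assume $t,f\ge1$ and $0<\eps\le1/2$. Throughout the paper,
\[
\delta=\frac{\eps}{14tf}.
\]
Thus $t,f\le1/\delta$ and $\delta^{-O(f)}=2^{O(f\log(tf/\eps))}$.
A \emph{query} is a triple $(s,s',F)$ with $|F|\le f$ and $s,s'\notin F$. We ignore
the trivial case $s=s'$. An edge \emph{survives} if neither endpoint is in $F$. The
length $|\pi|$ of a path $\pi$ is the sum of its edge lengths. As in~\cite{cso}, a
reported path is a sequence of adjacent edges and may repeat a vertex.

A \emph{scale} is a number $r=2^i$ with $i\in\mathbb Z$. The \emph{scale of a query}
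is the one with $r\le|ss'|<2r$. We use a real RAM in which $\lfloor x\rfloor$,
$\lfloor\log_2x\rfloor$ and $2^i$ take constant time and a word holds a memory
address. A query uses rounding only to find its scale, which is also a
constant-time step in~\cite{cso}.

\subsection{Utilized tools}
\paragraph*{Standard data structures.}
Besides sorting, union--find and Dijkstra's algorithm, we use two deterministic
structures.
\begin{itemize}
\item A rooted tree of size $k$ can be preprocessed in $O(k)$ time so that the
lowest common ancestor of two nodes, and the ancestor of a node at a given depth,
are found in constant time~\cite{lca,la}.
\item A dictionary on $k$ one-word keys, with $O(k)$ space and constant lookup time,
can be built in $O(k\log k)$ time~\cite{hmp}.
\end{itemize}

\paragraph*{Representative edges.}
The next lemma lets us discard most of the long edges.

\begin{lemma}\label{lem:rep}
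From any $E'\subseteq E$ we can select, in one pass, a set $R$ of at most $(f+1)^2$
edges such that for every $F$ with $|F|\le f$, if an edge of $E'$ survives, then an
edge of $R$ survives.
\end{lemma}
\begin{proof}
Scan $E'$ and add each edge to $R$ unless one of its endpoints already has $f+1$
edges in $R$. Stop if $|R|$ reaches $(f+1)^2$. In that case an edge of $R$ survives,
since $F$ meets at most $f(f+1)$ of them. Otherwise, let $uv\in E'$ survive. Either
$uv\in R$, or one of its endpoints, say $u$, has $f+1$ neighbors in $R$. One of
these neighbors is not in $F$, and neither is $u$.
\end{proof}

\paragraph{Organization.}
Section~\ref{sec:ds} builds the data structure and shows how a query retrieves one
stored path. Section~\ref{sec:correct} proves that this path is short and that its
gaps are small. Section~\ref{sec:oracles} derives both oracles.

\section{Data Structure}\label{sec:ds}
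\subsection{Construction}
At scale $r$, we classify the edges of $G$ by their length:
\[
\underbrace{(0,\ \delta^2r/n]}_{\text{\emph{tiny}}}\qquad
\underbrace{(\delta^2r/n,\ \delta r]}_{\text{\emph{short}}}\qquad
\underbrace{(\delta r,\ 2tr]}_{\text{\emph{long}}}\qquad
\underbrace{(2tr,\ \infty)}_{\text{\emph{huge}}}.
\]
A \emph{cluster} is a connected component of the graph formed by $V$ and the tiny
edges. A spanning forest of this graph has fewer than $n$ edges, so
\begin{equation}\label{eq:clusters}
\text{the Euclidean diameters of all clusters sum to at most $\delta^2r$.}
\end{equation}
Let $G_r$ be the multigraph whose edges are the short and long edges, with their
original lengths, and whose \emph{nodes} are the clusters containing an endpoint of
such an edge. For every scale $r$ with $G_r$ nonempty, we take three steps.

\paragraph{Cells.}
Fix a grid of cubes of diameter $\delta^2r$, and pick one vertex in each node of
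$G_r$. The nodes whose picked vertices fall in the same cube form a \emph{cell}. A
vertex \emph{lies in} a cell if it belongs to one of its nodes.
By~\eqref{eq:clusters}, it is then within $\delta^2r$ of the cube, and
\begin{equation}\label{eq:cell}
|uv|\le2\delta^2r\qquad\text{whenever $u$ and $v$ lie in the same cell.}
\end{equation}
For each pair of cells joined by long edges, apply Lemma~\ref{lem:rep} to these
edges. We call the selected edges \emph{kept}.

\paragraph{Windows.}
Two cells are \emph{near} if their cubes are at distance at most $5tr$. The
\emph{window} $H_A$ of a cell $A$ is the subgraph of $G_r$ formed by the nodes of
all cells near $A$, with the short edges and the kept edges among them. Let
$K_A\subseteq V$ be the set of endpoints of the long edges of $H_A$. For
$X\subseteq V$, let $H_A(X)$ be $H_A$ without the \emph{long} edges that have an
endpoint in $X$. No node and no short edge is removed, so
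\[
H_A(F)=H_A(F\cap K_A).
\]

\paragraph{Tables.}
The table of $A$ has an entry for every cell $B$ near $A$ and every $f$-tuple over
$K_A\cup\{\bot\}$, where $\bot$ is a blank. Let $X$ be the set of vertices in the
tuple. The entry holds a shortest path in $H_A(X)$ from the node set $A$ to the node
set $B$, if there is one. We store its length and its list of edges, as directed
edges of $G$. The table is an array, and two dictionaries give the indices of the
cells near $A$ and of the vertices of $K_A$.

\medskip
An edge $uv$ belongs to $G_r$ exactly when $|uv|/(2t)\le r<n|uv|/\delta^2$. Hence the
graphs $G_r$ have $N=\Theta(m\log(n/\delta))$ edges in total, and at most $2N$ nodes.

\begin{lemma}\label{lem:size}
The tables take $\delta^{-O(f)}N$ space and can be built in
$\delta^{-O(f)}N\log N$ time.
\end{lemma}
\begin{proof}
Sort the edges by length, and sweep the nonempty scales upwards while maintaining the
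clusters by union--find. This gives the graphs $G_r$. Sorting the nodes by cube, and
the long edges by pair of cells, gives the cells and the kept edges. So far the time
is $O(N\log N)$.

There are $O(t/\delta^2)^d=\delta^{-O(1)}$ cubes within distance $5tr$ of a cube,
and we find their cells by binary search. Thus every node and edge of $G_r$ is
scanned for $\delta^{-O(1)}$ windows, and all windows together have size
$\delta^{-O(1)}N$. A window contains $\delta^{-O(1)}$ pairs of cells, each with at
most $(f+1)^2$ kept edges, so $|K_A|=\delta^{-O(1)}$. Therefore a table has
$\delta^{-O(f)}$ entries. Each entry needs one run of Dijkstra's algorithm on the
window, and space at most linear in the size of the window.
\end{proof}

\subsection{Computation of the Guide Path}
\begin{lemma}\label{lem:locate}
For a query $(s,s',F)$ of scale $r$, both $s$ and $s'$ belong to nodes of $G_r$.
With $O(N)$ space and $O(N\log N)$ preprocessing time, these nodes can be found in
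constant time.
\end{lemma}
\begin{proof}
Regard clusters of different scales as different objects. The \emph{parent} of a
cluster of scale $\rho$ is the cluster of scale $2\rho$ containing it, and the
ancestors of a vertex are the clusters containing it. Let $T$ consist of the
vertices of $G$, the nodes of all graphs $G_\rho$, and the parents of these nodes,
each linked to its nearest proper ancestor in $T$. It has size $O(N)$. The sweep of
Lemma~\ref{lem:size} builds it, if each union--find set keeps a list of its members
of $T$ that are not yet linked upwards.

Let $r^*$ be the least scale at which $s$ and $s'$ share a cluster $C$.
By~\eqref{eq:clusters}, $r^*>r$. Consider a scale $\rho$ with $r\le\rho<r^*$. A
shortest path from $s$ to $s'$ in $G$ has length less than $2tr$. So the edge by
which it first leaves the cluster of $s$ is neither tiny nor huge at scale $\rho$,
and this cluster is a node of $G_\rho$. The same holds for $s'$. It follows that $C$
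is in $T$ and is the lowest common ancestor of $s$ and $s'$; in particular, $T$ is a
tree. The required nodes are the ancestors of $s$ and $s'$ exactly $\log_2(r^*/r)$
levels below $C$.
\end{proof}

Given a query of scale $r$, we use Lemma~\ref{lem:locate} to find the cells $A$ and
$B$ in which $s$ and $s'$ lie. We look up each vertex of $F$ in the dictionary of
$K_A$, pad $F\cap K_A$ with blanks to an $f$-tuple, and access the entry for $B$ and
this tuple in the table of $A$. In $O(f)$ time, we obtain the length of, and a
pointer to, a shortest path $\pi$ from $A$ to $B$ in $H_A(F)$. We call $\pi$ the
\emph{guide path} of the query.

\section{Correctness of the Query Algorithm}\label{sec:correct}
Fix a query $(s,s',F)$ of scale $r$, with cells $A$ and $B$ as above, and let
$D=d_{G-F}(s,s')$. By~\eqref{eq:spanner}, $r\le D<2tr$.

\begin{lemma}\label{lem:short}
The cell $B$ is near $A$, the guide path $\pi$ exists, and $|\pi|\le(1+8t\delta)D$.
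\end{lemma}
\begin{proof}
Take a shortest path from $s$ to $s'$ in $G-F$. It has no huge edge. For each of its
long edges $uv$, Lemma~\ref{lem:rep} gives a surviving kept edge $u'v'$ with $u'$ in
the cell of $u$ and $v'$ in the cell of $v$. Replace $uv$ by a shortest path from
$u$ to $u'$ in $G-F$, the edge $u'v'$, and a shortest path from $v'$ to $v$ in
$G-F$. By~\eqref{eq:spanner} and~\eqref{eq:cell}, each of the two connecting paths
has length at most $2t\delta^2r\le\delta r$, so its edges are tiny or short. Also
$|u'v'|\le|uv|+4\delta^2r$. Since $|uv|>\delta r$, the replacement adds at most
\[
(4t+4)\delta^2r\le8t\delta\,|uv|
\]
to the length.

We obtain a walk from $s$ to $s'$ of length at most $(1+8t\delta)D\le4tr$, with no
huge edge, whose long edges are all kept and all survive. It stays within $4tr$ of
$s$. So the cube of any cell it meets is within $4tr+2\delta^2r\le5tr$ of the cube
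of $A$. Dropping the tiny edges therefore leaves a walk from $A$ to $B$ in $H_A(F)$.
\end{proof}

Let $u_1v_1,\dots,u_kv_k$ be the surviving edges of $\pi$, ordered and directed
along $\pi$. Put $v_0=s$ and $u_{k+1}=s'$. The pairs $(v_i,u_{i+1})$ for
$0\le i\le k$ are the \emph{gaps} of $\pi$. No endpoint of a gap is in $F$.

\begin{lemma}\label{lem:gaps}
The gaps satisfy $\sum_{i=0}^k|v_iu_{i+1}|\le3f\delta r$.
\end{lemma}
\begin{proof}
Draw the polygonal curve that starts at $s$, passes through the endpoints of all
edges of $\pi$ in order, and ends at $s'$. By the triangle inequality, the sum is at
most the length of the segments of this curve other than the surviving edges. Being
a shortest path, $\pi$ visits no node twice. The segments are of three kinds.
\begin{itemize}
\item The first and the last segment each join two vertices of one cell.
By~\eqref{eq:cell}, they contribute at most $4\delta^2r$.
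\item A segment between consecutive edges of $\pi$ joins two vertices of one
cluster, and these clusters are distinct. By~\eqref{eq:clusters}, such segments
contribute at most $\delta^2r$.
\item An edge of $\pi$ that does not survive is short, by the definition of
$H_A(F)$. A failed vertex belongs to one cluster, so it meets at most two edges of
$\pi$. Such edges contribute at most $2f\delta r$.
\end{itemize}
The total is at most $(5\delta+2f)\delta r\le3f\delta r$.
\end{proof}

\section{Distance and Shortest-Path Oracles}\label{sec:oracles}
Both oracles use the data structure of Section~\ref{sec:ds} unchanged. Since
$m=f^{O(1)}n$, Lemmas~\ref{lem:size} and~\ref{lem:locate} give the space and
construction bounds in the two theorems below. It remains to analyze the queries.

\paragraph{Distance oracle.}
We find the guide path $\pi$ and return $|\pi|+3tf\delta r$.

\begin{theorem}\label{thm:dist}
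Let $G$ be an $f$-fault-tolerant Euclidean $t$-spanner on $n$ points. In
$2^{O(f\log(tf/\eps))}n\log^2n$ time we can build an oracle of size
$2^{O(f\log(tf/\eps))}n\log n$ that, for any query $(s,s',F)$, returns in $O(f)$
time a value between $d_{G-F}(s,s')$ and $(1+\eps)d_{G-F}(s,s')$.
\end{theorem}
\begin{proof}
We can travel from $s$ to $s'$ in $G-F$ along the surviving edges of $\pi$, crossing
each gap by~\eqref{eq:spanner}. By Lemma~\ref{lem:gaps}, and then by
Lemma~\ref{lem:short} and $r\le D$,
\[
D\le|\pi|+3tf\delta r\le(1+8t\delta+3tf\delta)D\le(1+\eps)D.\qedhere
\]
\end{proof}

\paragraph{Shortest-path oracle.}
We mark $F$ in an array indexed by $V$, and clear the marks at the end. We find the
guide path and report its surviving edges in order. At each gap $(v_i,u_{i+1})$ with
$v_i\ne u_{i+1}$, we insert the answer to the query $(v_i,u_{i+1},F)$, computed
recursively.

\begin{theorem}\label{thm:path}
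For any query $(s,s',F)$, the oracle of Theorem~\ref{thm:dist} also reports a path
from $s$ to $s'$ in $G-F$ of length at most $(1+\eps)d_{G-F}(s,s')$. This takes
$O(f\cdot\sol)$ time, where $\sol$ is the number of vertices of the reported path.
\end{theorem}
\begin{proof}
We use induction on $|ss'|$, which takes finitely many values. By
Lemma~\ref{lem:gaps}, every gap has length at most $3f\delta r<|ss'|$. By induction
and~\eqref{eq:spanner}, the gap $(v_i,u_{i+1})$ is filled by a path in $G-F$ of
length at most $(1+\eps)t|v_iu_{i+1}|\le2t|v_iu_{i+1}|$. So the output is a path
from $s$ to $s'$ in $G-F$, and by Lemmas~\ref{lem:short} and~\ref{lem:gaps} its
length is at most
\[
|\pi|+6tf\delta r\le(1+8t\delta+6tf\delta)D\le(1+\eps)D.
\]
A call whose guide path has $k$ surviving edges scans at most $k+2f$ edges. It thus
takes $O(f+k)$ time apart from its recursive calls, and it reports $k$ edges itself.
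Moreover $k\ge1$, since otherwise $(s,s')$ would be a gap. Summing over all calls
gives $O(f\cdot\sol)$.
\end{proof}

Although the path may repeat vertices, we can also ensure $\sol\le N+n$. If the
output reaches $N$ edges, we stop and finish with a shortest path to $s'$ in $G-F$,
found by Dijkstra's algorithm in $O(m\log n)=O(N)$ time. This cannot increase the
length. The unfinished calls have distinct scales, so together they cost $O(fN)$,
and the query time remains $O(f\cdot\sol)$.

\section{Conclusion}
We obtained both oracles of Cho, Shin and Oh from one family of tables, by letting
failures act on long edges only. Section~\ref{sec:correct} applies to any shortest
path from $A$ to $B$ in $H_A(F)$, so the tables can be replaced by other ways of
finding one. We close with two examples.

First, for distance queries the exponential dependence on $f$ can be traded for
query time. For near cells $A$ and $B$, take as terminals the sets $A$ and $B$ and
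the nodes meeting $K_A$. Store the long edges of $H_A$, and the distances between
terminals along short edges of $H_A$. Running Dijkstra's algorithm on the terminals,
with these distances and the surviving long edges, gives $|\pi|$. The space is then
$(tf/\eps)^{O(1)}n\log n$ and the query time is $(tf/\eps)^{O(1)}$.

Second, we treated $d$ as a constant, as do the theorems of~\cite{cso}. For growing
$d$, that paper sketches the factor $h=(dtf/\eps)^{O(d+f)}$, whereas our tables have
exponent $O(df)$. A search tree in the style of Chechik, Cohen, Fiat and
Kaplan~\cite{ccfk} recovers the smaller exponent. Start from $X=\emptyset$. If
$|X|<f$ and the shortest path from $A$ to $B$ in $H_A(X)$ has length at most $4tr$,
branch by adding to $X$ one of the at most $8t/\delta$ endpoints of its long edges.
A query descends along failed endpoints until there is none, and has then reached a
shortest path of $H_A(F)$. The tree has $\delta^{-O(f)}$ nodes in every dimension,
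and a lookup takes $O(d+f^2)$ time in place of $O(f)$.

\end{document}
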